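\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\ree}{{\mathbb R^{n+1}}}
\newcommand{\reu}{{\mathbb R^{n+1}_+}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\UD}{\mathcal U^p_{D}}
\newcommand{\UN}{\mathcal U^p_{N/R}}
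\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\NT}{\widetilde N}
\newcommand{\tT}{\widetilde T}
\newcommand{\tE}{\widetilde E}
\newcommand{\hA}{\widehat A}
\newcommand{\pa}{\parallel}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Di}{\mathrm{(D)}}
\newcommand{\Ne}{\mathrm{(N)}}
\newcommand{\Reg}{\mathrm{(R)}}

\begin{document}

\title[Critical perturbations: a short proof]{Critical Perturbations of Elliptic Operators: A short proof of $L^p$ solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bortz, Hofmann, Luna Garc\'ia, Mayboroda and Poggi proved that the $L^p$ Dirichlet, Neumann and regularity problems in the half-space, for $p$ near $2$, remain well posed when a Hermitian, block form or constant operator is perturbed by small complex lower order terms in critical Lebesgue spaces. We give a short proof of this theorem and of the accompanying non-tangential estimates for layer potentials. The main point is that the lower order terms change the functional calculus of the associated Dirac operator by absolutely convergent integrals, which are controlled by the Sobolev and Marcinkiewicz theorems. The non-tangential estimates then come from Mellin inversion and Caccioppoli's inequality. The one deep input is the $L^2$ theorem of Axelsson, Keith and McIntosh, which involves no lower order terms.
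\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of the two-part work \cite{BHLMP22,BHLMP23} on boundary value problems with critical lower order terms. No result of those two papers is used.

Let $n\ge3$. On $\ree=\{(x,t):x\in\rn,\ t\in\R\}$ we study
\[
\cL=-\dv(A\nabla+B_1)+B_2\cdot\nabla+V .
\]
All coefficients are complex and independent of $t$. The matrix $A$ satisfies
\begin{equation}\label{ell}
\re\langle A(x)\xi,\xi\rangle\ge\lambda|\xi|^2\quad(\xi\in\C^{n+1}),\qquad \|A\|_\infty\le1/\lambda,
\end{equation}
the fields $B_1,B_2$ take values in $\C^{n+1}$, and the quantity
\[
\rho:=\max\big\{\|B_1\|_{L^n(\rn)},\ \|B_2\|_{L^n(\rn)},\ \|V\|_{L^{n/2}(\rn)}\big\}
\]
will be small. The form of $\cL$ is
\[
\fa(u,\varphi)=\iint_{\ree}\Big((A\nabla u+B_1u)\cdot\overline{\nabla\varphi}+(B_2\cdot\nabla u+Vu)\overline\varphi\Big),
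\]
and $\fa_\pm$ is the same integral over $\{\pm t>0\}$. A \emph{solution} in an open set is a $W^{1,2}_{\rm loc}$ function with $\fa(u,\varphi)=0$ for all test functions supported there.

Write $\cS$ and $\cD$ for the single and double layer potentials, and $\NT$ for the non-tangential maximal function built on $L^2$ Whitney averages; Section \ref{s:prelim} has the definitions. The first result is \cite[Theorem 1.5]{BHLMP23}. It needs no structural assumption on $A$.

\begin{theorem}\label{t:NT}
There are $\rho_1,\varepsilon_1>0$ and $C$, depending only on $n$ and $\lambda$, such that if $\rho<\rho_1$ and $|p-2|<\varepsilon_1$, then
\[
\|\NT(\nabla\cS f)\|_p+\|\NT(\cD f)\|_p\le C\|f\|_p,\qquad f\in L^p(\rn).
\]
\end{theorem}

Here is the idea of the proof. We write $\cL u=0$ as an evolution equation $F'+TF=0$ and show that $T$ has a bounded holomorphic functional calculus on $L^p$. When $\cL=-\dv A\nabla$ and $p=2$, this is a theorem of Axelsson, Keith and McIntosh \cite{AKM06}, and a good-$\lambda$ lemma extends it to nearby $p$. Adding $B_2$ changes the resolvent by a product of the form (resolvent)$\cdot B_2\cdot$(resolvent). Since $L^n$ is critical, estimating this product in operator norm leads to a logarithmically divergent Cauchy integral. But if we first pair with two fixed functions, and share the loss of integrability between the two resolvents, then Marcinkiewicz interpolation shows that the integral converges absolutely (Proposition \ref{p:compare}). The term $B_1$ is added by applying the same statement to adjoints. Finally, the semigroup is a resolvent plus an average of imaginary powers. The resolvent is dominated by a Hardy--Littlewood maximal function, and the average by one fixed $L^p$ function (Lemma \ref{l:radial}).

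These steps take the place of the $Tb$ argument of \cite{BHLMP22}, and of the weighted theory of square functions, the weak ``$N<S$'' estimate and the induction on transversal derivatives in \cite{BHLMP23}. They also treat all exponents near $2$ at once. The conical square function bounds for $p\neq2$, which \cite{BHLMP23} obtains along the way, are not needed and are not reproved.

We turn to the boundary value problems. Let $p^*=np/(n-p)$ and $Y^{1,p}=\{f\in L^{p^*}(\rn):\nabla f\in L^p\}$. Write $u(t)=u(\cdot,t)$, and let $\widetilde u$ be the Whitney average of $u$. Given $f\in L^p$, the Dirichlet problem is
\[
\Di_p\quad\begin{cases}\cL u=0\text{ in }\reu,\qquad \NT u\in L^p,\\
u(t)\to f\text{ strongly in $L^p$ and non-tangentially.}\end{cases}
\]
Given $g\in L^p$, the Neumann problem is
\[
\Ne_p\quad\begin{cases}\cL u=0\text{ in }\reu,\qquad \NT(\nabla u)\in L^p,\qquad\widetilde u(\cdot,1)\in L^{p^*},\\
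\fa_+(u,\varphi)=\langle g,\varphi(0)\rangle\text{ for all }\varphi\in C_c^\infty(\ree).\end{cases}
\]
Given $f\in Y^{1,p}$, the regularity problem is
\[
\Reg_p\quad\begin{cases}\cL u=0\text{ in }\reu,\qquad \NT(\nabla u)\in L^p,\\
u(t)\to f\text{ weakly in $Y^{1,p}$ and non-tangentially.}\end{cases}
\]
Uniqueness will also hold in the following classes of solutions in $\reu$:
\begin{align*}
\UD&=\Big\{u:\ \sup_{t>0}\fint_t^{2t}\|u(s)\|_p^p\,ds<\infty\Big\},\\
\UN&=\Big\{u:\ u(s)\in Y^{1,p}\text{ for a.e. }s,\quad \sup_{t>0}\fint_t^{2t}\|\nabla u(s)\|_p^p\,ds<\infty\Big\}.
\end{align*}
The main theorem is \cite[Theorem 1.10]{BHLMP23}.

\begin{theorem}\label{t:main}
Let $A_0=A_0(x)$ satisfy \eqref{ell} and be Hermitian, of block form, or constant. There are $\rho_0,\varepsilon_0>0$, depending only on $n$ and $\lambda$, with the following property. If
\[
\|A-A_0\|_\infty<\rho_0,\qquad\rho<\rho_0,\qquad|p-2|<\varepsilon_0,
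\]
then $\Di_p$, $\Ne_p$ and $\Reg_p$ are uniquely solvable for $\cL$. The solution of $\Di_p$ is a double layer potential, and the other two are single layer potentials, all with $L^p$ densities. They satisfy, respectively,
\[
\|\NT u\|_p\lesssim\|f\|_p,\qquad\|\NT(\nabla u)\|_p\lesssim\|g\|_p,\qquad\|\NT(\nabla u)\|_p\lesssim\|\nabla f\|_p .
\]
Moreover, the boundary datum determines the solution within $\UD$ for the first problem, and within $\UN$ for the other two.
\end{theorem}

\begin{remark}
In \cite{BHLMP23}, uniqueness is understood among ``good $\mathcal D$'' and ``good $\mathcal N/\mathcal R$'' solutions. By definition, the former have $\sup_t\|u(t)\|_p<\infty$, and the latter have $\sup_t(\|u(t)\|_{p^*}+\|\nabla u(t)\|_p)<\infty$. They therefore belong to $\UD$ and $\UN$. In particular, the normalization $\widetilde u(\cdot,1)\in L^{p^*}$ in $\Ne_p$ is built into the uniqueness class of \cite{BHLMP23}. Remark \ref{r:norm} explains when it is automatic, and why it cannot always be omitted. Remark \ref{r:square} treats the square function class.
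\end{remark}

Some comments on earlier work are in order. For purely second order operators, the first order system that we use comes from \cite{AAH08,AAM10a}. The semigroup representation of solutions is due to Auscher and Axelsson \cite{AA11}, and the identification with layer potentials to Ros\'en \cite{Ros13}. The $L^p$ theory in that setting is developed in \cite{AS14,AMo19,AE20}. Proposition \ref{p:extrap} is known \cite{Aji07,HM10,AS13}; we prove it so that only an $L^2$ theorem has to be quoted. Morris and Turner \cite{MT20} treat Schr\"odinger operators by building the potential into the first order system and proving new quadratic estimates. The closest precedent for our perturbation step is the work of Gesztesy, Hofmann and Nichols \cite{GHN16}, who use resolvent methods to study the stability of square root domains in $L^2$, and who allow critical lower order terms.

Several devices are borrowed. The use of Marcinkiewicz interpolation in Lemma \ref{l:HL} imitates the space-time estimates of Weissler and Giga for the heat semigroup \cite{Wei81,Gig86}. The Mellin argument is Cowling's \cite{Cow83}, and the comparison of the semigroup with a resolvent appears in \cite{AAH08}. From \cite{BHLMP22,BHLMP23} we take the removal of $V$, the use of a fractional integral to write a drift term as a divergence, and their version of the Kenig--Pipher reduction \cite{KP93} of $\nabla u$ to $\partial_tu$. The invertibility argument, by Rellich estimates and analytic perturbation, follows \cite{Ver84,AAAHK11,AAM10a}.

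Section \ref{s:prelim} collects notation and standard estimates. Section \ref{s:general} contains two general results on functional calculus, which are applied to $\cL$ in Section \ref{s:system}. Theorem \ref{t:NT} is proved in Section \ref{s:NT}, and Theorem \ref{t:main} in Sections \ref{s:exist} and \ref{s:unique}.

\section{Notation and Preliminaries}\label{s:prelim}

\begin{itemize}
\item Vectors in $\C^{n+1}$ are written $G=(G_\perp,G_\pa)$, with the $t$-component first. Thus $\nabla u=(\partial_tu,\nabla_xu)$. Matrices and operators split accordingly; for instance, $X_{\pa\perp}g=(X(g,0))_\pa$. \emph{Block form} means $A_{\perp\pa}=0$ and $A_{\pa\perp}=0$.

\item $B$ and $B(x,r)$ denote balls in $\rn$, and $Q$ denotes a ball in $\ree$. The Hardy--Littlewood operator on $\rn$ is $\cM$, and $\cM_rf=(\cM|f|^r)^{1/r}$.

\item With $\cC_{y,t}=B(y,t/8)\times(7t/8,9t/8)$, we set
\[
\widetilde u(y,t)=\fint_{\cC_{y,t}}u,\qquad \NT u(x)=\sup_{|y-x|<t}\Big(\fint_{\cC_{y,t}}|u|^2\Big)^{1/2}.
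\]
We say that $u\to f$ \emph{non-tangentially} if, for a.e.\ $x$, $\widetilde u(y,t)\to f(x)$ as $t\to0$ with $|y-x|<t$.

\item $Y^{1,q}(\ree)$ is defined like $Y^{1,q}$, with the Sobolev exponent of $\ree$. If $1<q<d$, a function on $\R^d$ with gradient in $L^q$ differs from an element of $Y^{1,q}(\R^d)$ by a unique constant. We put $1/q_*=1/q+1/n$.

\item $I=\{q:|1/q-1/2|<\delta\}$, where $\delta=\delta(n,\lambda)\le1/(4n)$ will be decreased finitely many times. For $q\in I$ we have $n/(n-1)<q<n$. For $r\le q$ in $I$ we have $W^{1,r}\subset L^q$, both on $\rn$ and on $\ree$. Implicit constants depend on $n$, on $\lambda$, and locally uniformly on the exponents. We always take $\rho$ small in terms of $n$ and $\lambda$.

\item $\cH^q=L^q\oplus\nabla_xY^{1,q}\subset L^q(\rn;\C^{n+1})$. Its dual is $\cH^{q'}$. The orthogonal projection $\PP$ onto $\cH^2$ also projects $L^q$ onto $\cH^q$. The Dirac operator is
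\[
Dw=(\dv_xw_\pa,\,-\nabla_xw_\perp).
\]
It is self-adjoint, $D=D\PP=\PP D$, $D^2=-\Delta_x\PP$, and $\|Dw\|_q\approx\|\nabla_x\PP w\|_q$. On $\cH^q$ it has domain $\cH^q\cap W^{1,q}$, and it is injective with dense range.

\item $\cI G=\Delta_x^{-1}\dv_xG_\pa$, with adjoint $\cI^*g=(0,-\nabla_x\Delta_x^{-1}g)$. By the Hardy--Littlewood--Sobolev inequality, $\cI:L^q\to L^{q^*}$ and $\cI^*:L^{q_*}\to\cH^q$ for $q\in I$. Note that $\cI(g,\nabla_xf)=f$ for $f\in Y^{1,q}$, and that $-\dv\cI^*g=g$.
\end{itemize}

\subsection{Invertibility near $L^2$}
The following special case of \v{S}ne\u{\i}berg's theorem \cite{Sne74} is proved by the method of Meyers \cite{Mey63}.

\begin{lemma}\label{l:sne}
Let $\Pi_1,\Pi_2$ be orthogonal projections on $L^2$ that are bounded on $L^q$ for $1<q<\infty$. Suppose that $X:\Pi_1L^q\to\Pi_2L^q$ has norm at most $K$ for $q\in I$, and that for $q=2$ it has an inverse of norm at most $K$. Then $X$ is invertible for $q$ near $2$, and the inverses agree on intersections. The range of $q$ and the bounds depend only on $K,I,\Pi_1,\Pi_2$.
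\end{lemma}

\begin{proof}
The operator $(1-K^{-2}X^*X)\Pi_1$ is bounded on $L^q$ for $q\in I$, and has norm at most $1-K^{-4}$ on $L^2$. By the Riesz--Thorin theorem its norm is at most $1-K^{-4}/2$ for $q$ near $2$. So one Neumann series inverts $X^*X$ on all these spaces $\Pi_1L^q$. The same applies to $XX^*$.
\end{proof}

\subsection{Solutions and layer potentials}
Put $b=(0,\nabla_x\Delta_x^{-1}V)$, so that $\dv b=V$ and $\|b\|_n\lesssim\|V\|_{n/2}$. Integration by parts in $x$ shows that $\fa$ and $\fa_\pm$ do not change if $(B_1,B_2,V)$ is replaced by $(B_1-b,B_2-b,0)$. \emph{We therefore assume that $V=0$.} Define
\[
\cA G=AG+B_1\,\cI G+\cI^*(B_2\cdot G).
\]
By H\"older's inequality, $\|\cA-A\|_{L^q\to L^q}\lesssim\rho$ for $q\in I$. If the slices of $u$ lie in $Y^{1,q}$ and $\nabla u\in L^1_{\rm loc}(dt;L^q)$, then
\[
\cL u=-\dv\cA\nabla u,
\]
where $\cA$ acts on each slice. In particular $\fa$ is bounded and coercive on $Y^{1,2}(\ree)$. The Lax--Milgram lemma thus justifies the next definition, which is that of \cite{BHLMP23}.

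\begin{definition}\label{d:layer}
Let $f,g\in C_c^\infty(\rn)$, and choose $\Phi\in C_c^\infty(\ree)$ with $\Phi(0)=f$. Let $\cS g$ and $w_\Phi$ be the elements of $Y^{1,2}(\ree)$ for which
\[
\fa(\cS g,\varphi)=\langle g,\varphi(0)\rangle,\qquad\fa(w_\Phi,\varphi)=\fa_+(\Phi,\varphi)\qquad(\varphi\in C_c^\infty(\ree)),
\]
and put $\cD f=w_\Phi-\Phi$ in $\reu$. For $L^p$ densities, $\cS$ and $\cD$ are defined by continuous extension.
\end{definition}

Apply Lemma \ref{l:sne} to the compression of $\cA$ to the gradient fields in $L^q(\ree)$. After shrinking $I$, we obtain:
\begin{equation}\label{meyers}
u\in Y^{1,2}(\ree),\quad\cL u=\dv H,\quad H\in L^2\cap L^q,\quad q\in I\quad\Longrightarrow\quad\|u\|_{Y^{1,q}(\ree)}\lesssim\|H\|_q.
\end{equation}
The local version is the usual combination of the Caccioppoli and Meyers inequalities.

\begin{lemma}\label{l:int}
Let $q\in I$, and let $Q$ have radius $\ell$. If $u\in W^{1,2}(2Q)$, $H\in(L^2\cap L^q)(2Q)$ and $\cL u=\dv H$ in $2Q$, then
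\[
\Big(\fint_Q|\nabla u|^q+\ell^{-q}|u|^q\Big)^{1/q}\lesssim\frac1\ell\fint_{2Q}|u|+\Big(\fint_{2Q}|H|^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
By scaling, $\ell=1$. Subtracting the global solution with right side $\dv(H\mathbf 1_{2Q})$ and using \eqref{meyers}, we may assume that $H=0$. For a real cutoff $\chi$ supported in $2Q$,
\begin{equation}\label{cut}
\cL(\chi u)=-\dv(uA\nabla\chi)-\nabla\chi\cdot\big(A\nabla u+(B_1-B_2)u\big).
\end{equation}
Sobolev's inequality on slices gives $\|B_i\chi u\|_2\lesssim\|\nabla(\chi u)\|_2$. Testing \eqref{cut} with $\chi u$ therefore yields $\|\nabla(\chi u)\|_2\lesssim\|u\nabla\chi\|_2$. Take $\chi=\eta^m$, where $m=(n+3)/2$ and $\eta\geq0$ is a cutoff equal to $1$ on $\frac32Q$. By the H\"older and Sobolev inequalities,
\[
\|\nabla(\eta^mu)\|_2\lesssim\|\eta^{m-1}u\|_2\le\|\eta^mu\|_{\frac{2(n+1)}{n-1}}^{1-1/m}\|u\|_{L^1(2Q)}^{1/m}\lesssim\|\nabla(\eta^mu)\|_2^{1-1/m}\|u\|_{L^1(2Q)}^{1/m}.
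\]
Hence $\|u\|_{W^{1,2}(\frac32Q)}\lesssim\|u\|_{L^1(2Q)}$. Now take $\chi\in C_c^\infty(\frac32Q)$ equal to $1$ on $Q$. The last term of \eqref{cut} is in $L^2$ and has compact support. So, by Sobolev embedding, the whole right side is the divergence of a field of norm $\lesssim\|u\|_{W^{1,2}(\frac32Q)}$ in $L^2\cap L^q$. Apply \eqref{meyers}.
\end{proof}

\subsection{Functional calculus}
Call an operator $\Lambda$ \emph{admissible} if it is bounded on $\cH^q$ for $|1/q-1/2|<1/(4n)$ and $\re\langle\Lambda h,h\rangle\gtrsim\|h\|_2^2$ on $\cH^2$, with constants depending only on $n$ and $\lambda$. Then $\Lambda^*$ is admissible too. Let $\Sigma_\mu=\{z\neq0:|\arg z|<\mu\text{ or }|\arg(-z)|<\mu\}$.

\begin{lemma}\label{l:res}
After shrinking $I$, there is $\mu<\pi/2$ such that the following holds for admissible $\Lambda$, $q\in I$ and $0\ne z\notin\Sigma_\mu$. The operators $\Lambda$ and $z-\Lambda D$ are invertible on $\cH^q$, the inverses for different $q$ agree, and $w=(z-\Lambda D)^{-1}h$ satisfies
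\begin{equation}\label{res}
|z|\,\|w\|_q+\|\nabla_xw\|_q\lesssim\|h\|_q .
\end{equation}
\end{lemma}

\begin{proof}
On $\cH^2$, the inverse $\Lambda^{-1}$ exists and is strictly accretive. Since $D$ is self-adjoint,
\[
|\im\langle(z\Lambda^{-1}-D)w,w\rangle|=|\im(z\langle\Lambda^{-1}w,w\rangle)|\gtrsim|z|\,\|w\|_2^2
\]
if $\mu$ is close to $\pi/2$. The adjoint obeys the same bound. This proves the case $q=2$. Now apply Lemma \ref{l:sne} to $\Lambda$ and to $(z-\Lambda D)(i|z|-D)^{-1}$. By Mikhlin's theorem $(i|z|-D)^{-1}$ satisfies \eqref{res}, so the bounds are uniform in $z$.
\end{proof}

Thus $\Lambda D$ and $D\Lambda=\Lambda^{-1}(\Lambda D)\Lambda$ are bisectorial on $\cH^q$, and injective with dense domain and range. Fix $\nu\in(\mu,\pi/2)$. Let $\Psi$ be the class of holomorphic functions $\psi$ on $\Sigma_\nu$ with $|\psi(z)|\le C\min(|z|,|z|^{-1})^\alpha$ for some $C,\alpha>0$. For such $\psi$,
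\begin{equation}\label{cauchy}
\psi(D\Lambda)=\frac1{2\pi i}\int_\gamma\psi(z)(z-D\Lambda)^{-1}dz,\qquad\gamma=\partial\Sigma_\mu .
\end{equation}
We say that $\Lambda$ has property $(\mathrm H_p)$ if $\|\psi(D\Lambda)\|_{\cH^p\to\cH^p}\lesssim\|\psi\|_\infty$ for all $\psi\in\Psi$. In that case the calculus extends to a bounded homomorphism on $H^\infty(\Sigma_\nu)$, which turns bounded pointwise convergence into strong convergence \cite{McI86,CDMY96}. With $\psi^*(z)=\overline{\psi(\bar z)}$ we have $\psi(D\Lambda)^*=\psi^*(\Lambda^*D)$, and $\Lambda^*D$ is similar to $D\Lambda^*$. Hence
\begin{equation}\label{dual}
\Lambda\text{ has }(\mathrm H_p)\iff\Lambda^*\text{ has }(\mathrm H_{p'}).
\end{equation}

We quote two results. The first is the deep input of the paper. It also underlies the $L^2$ theory of the unperturbed problems in \cite{AAM10a}.

\begin{theorem}[{\cite[Theorem 3.1]{AKM06}; see also \cite{AAM10b}}]\label{t:AKM}
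Let $a\in L^\infty(\rn)$ be an $(n+1)\times(n+1)$ matrix with $\re\langle a\xi,\xi\rangle\ge\kappa|\xi|^2$, where $\kappa>0$. If $\mu$ is close enough to $\pi/2$, then on $L^2(\rn;\C^{n+1})$,
\[
\|z(z-Da)^{-1}\|\le C\quad(0\neq z\notin\Sigma_\mu),\qquad\|\psi(Da)\|\le C\|\psi\|_\infty\quad(\psi\in\Psi).
\]
The condition on $\mu$ depends only on $\kappa$ and $\|a\|_\infty$, and $C$ depends only on these and on $n,\mu,\nu$.
\end{theorem}

We use only matrices $a$ whose constants are controlled by $\lambda$, and we fix $\mu$ and $\nu$ accordingly. The second result is the unweighted case of \cite[Theorem 3.1]{AM07}, applied to $|F|^2$.

\begin{lemma}\label{l:good}
Let $2<p<q$ and $F,h\in L^2\cap L^p(\rn)$. Suppose that for each ball $B$ one can write $F=F_1+F_2$ with
\[
\Big(\fint_B|F_1|^2\Big)^{1/2}\le K\inf_B\cM_2h,\qquad\Big(\fint_B|F_2|^q\Big)^{1/q}\le K\inf_B\cM_2F .
\]
Then $\|F\|_p\le C(n,p,q,K)\|h\|_p$.
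\end{lemma}

\section{Two General Results on Functional Calculus}\label{s:general}

The first result passes from $L^2$ to $L^p$ in the absence of lower order terms.

\begin{proposition}\label{p:extrap}
For $a$ as in Theorem \ref{t:AKM}, the admissible operator $\PP a$ has $(\mathrm H_p)$ for all $p\in I$.
\end{proposition}

\begin{proof}
By \eqref{dual} it suffices to treat $p>2$. Fix $q\in I$ with $q>p$. If $\omega$ is bounded and $|\nabla\omega|\le c|z|$, then conjugation by $e^\omega$ changes $Da$ by a matrix of size $O(c|z|)$. For small $c$ this gives the standard estimate
\begin{equation}\label{off}
\|\mathbf 1_Ez(z-Da)^{-1}\mathbf 1_{E'}\|_{L^2\to L^2}\lesssim e^{-c|z|\operatorname{dist}(E,E')},\qquad 0\ne z\notin\Sigma_\mu .
\end{equation}
Let $\|\psi\|_\infty=1$, $h\in\cH^2\cap\cH^p$ and $F=\psi(Da)h$. Then $F\in\cH^2\cap\cH^p$ by Lemma \ref{l:res}. We check the hypothesis of Lemma \ref{l:good}. After a dilation, $B$ has radius $1$. Put
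\[
R=(1+iDa)^{-1},\qquad F_1=(1-R)^{n+1}F,\qquad F_2=F-F_1 .
\]

We have $F_1=\phi(Da)h$ with $|\phi(z)|\lesssim\min(1,|z|^{n+1})$. The contribution of $h\mathbf 1_{2B}$ is controlled by Theorem \ref{t:AKM}. By \eqref{cauchy} and \eqref{off}, the rest of $h$ contributes to $\|F_1\|_{L^2(B)}$ at most a constant times
\[
\int_\gamma|\phi(z)|\sum_{j\ge1}(2^j|z|)^{-n}\|h\|_{L^2(2^{j+1}B)}\frac{|dz|}{|z|}\lesssim\inf_B\cM_2h .
\]

Next, $F_2=R\,P(R)F$ and $DaF_2=-i(1-R)P(R)F$ for a polynomial $P$. So \eqref{off} gives
\[
\|F_2\|_{L^2(2B)}+\|DaF_2\|_{L^2(2B)}\lesssim m:=\inf_B\cM_2F .
\]
Write $F_2=(g,\nabla_xf)$ with $\int_{2B}f=0$, and let $\chi\in C_c^\infty(2B)$ equal $1$ on $B$. The field $G=(\chi g,\nabla_x(\chi f))\in\cH^2$ equals $F_2$ on $B$, and
\[
\PP aG=\PP(\chi aF_2)+\PP a(0,f\nabla_x\chi).
\]
The first term is $O(m)$ in $W^{1,2}\subset L^q$, because $\chi aF_2$ and $D(\chi aF_2)$ are $O(m)$ in $L^2$. The second is $O(m)$ in $L^q$ by the Sobolev--Poincar\'e inequality. Since $\PP a$ is invertible on $\cH^q$, we get $\|G\|_q\lesssim m$, as required.
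\end{proof}

The second result is the heart of the proof. It rests on a gain of summability in the resolvent bounds.

\begin{lemma}\label{l:HL}
Let $\Lambda$ be admissible, $p\in I$ and $s<\infty$, with $\theta:=n/p-n/s\in(0,1)$. Then
\[
\int_\gamma\Big(|z|^{1-\theta}\|(z-\Lambda D)^{-1}h\|_s\Big)^p\frac{|dz|}{|z|}\lesssim\|h\|_p^p,\qquad h\in\cH^p .
\]
\end{lemma}

\begin{proof}
Consider the sublinear operator $Sh(z)=|z|^{1+n/s}\|(z-\Lambda D)^{-1}\PP h\|_s$. For all $r$ near $p$, \eqref{res} and the Gagliardo--Nirenberg inequality give $Sh(z)\lesssim|z|^{n/r}\|h\|_r$. Give $\gamma$ the measure $|z|^{-n-1}|dz|$. The set $\{|z|>R\}$ has measure $CR^{-n}$, so $\{Sh>\alpha\}$ has measure $\lesssim(\|h\|_r/\alpha)^r$. Thus $S$ is of weak type $(r,r)$ for all $r$ near $p$. By the Marcinkiewicz theorem it is of strong type $(p,p)$, which is the assertion.
\end{proof}

\begin{proposition}\label{p:compare}
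Let $\Lambda$ and $\Lambda'=\Lambda+\cI^*\Gamma$ be admissible, where $\|\Gamma\|_{\cH^q\to L^{q_*}}\lesssim1$ for $q\in I$. Then
\[
\|\psi(D\Lambda')-\psi(D\Lambda)\|_{\cH^p\to\cH^p}\lesssim\|\psi\|_\infty,\qquad p\in I,\quad\psi\in\Psi .
\]
In particular, if $\Lambda$ has $(\mathrm H_p)$, then so does $\Lambda'$.
\end{proposition}

\begin{proof}
Let $h\in\cH^p$ and $k\in\cH^{p'}$. For $z\in\gamma$ put
\[
F_z=(z-D\Lambda')^{-1}h=(\Lambda')^{-1}(z-\Lambda'D)^{-1}\Lambda'h,\qquad w_z=(\bar z-\Lambda^*D)^{-1}k .
\]
Then
\[
\langle F_z,k\rangle=\langle zF_z,w_z\rangle-\langle\Lambda F_z,Dw_z\rangle,\qquad
\langle h,w_z\rangle=\langle zF_z,w_z\rangle-\langle\Lambda'F_z,Dw_z\rangle .
\]
Subtract, and use $\cI Dw_z=-(w_z)_\perp$, to get
\[
\big\langle\big((z-D\Lambda')^{-1}-(z-D\Lambda)^{-1}\big)h,k\big\rangle=-\langle\Gamma F_z,(w_z)_\perp\rangle .
\]
Choose $q\in I$ with $q>p$, and let $s=(q_*)'$. Then $\theta=n/p-n/q$ lies in $(0,1)$, and $n/p'-n/s=1-\theta$. Therefore
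\[
\int_\gamma|\langle\Gamma F_z,(w_z)_\perp\rangle|\,|dz|\lesssim\int_\gamma\big(|z|^{1-\theta}\|F_z\|_q\big)\big(|z|^{\theta}\|w_z\|_s\big)\frac{|dz|}{|z|}\lesssim\|h\|_p\|k\|_{p'} .
\]
The last step is H\"older's inequality, followed by Lemma \ref{l:HL} for $(\Lambda',p,q)$ and for $(\Lambda^*,p',s)$. Now use \eqref{cauchy}.
\end{proof}

\section{The First Order System and the Layer Potentials}\label{s:system}

For $G\in L^q(\rn;\C^{n+1})$ put $F=((\cA G)_\perp,G_\pa)$. The map $G\mapsto F$ is an isomorphism of $L^q$, with inverse
\[
G_\pa=F_\pa,\qquad G_\perp=A_{\perp\perp}^{-1}\big(F_\perp-A_{\perp\pa}F_\pa-B_{1\perp}\cI F\big).
\]
From now on, $\Lambda$ is the operator on $\cH^q$ defined by
\begin{equation}\label{Lambda}
\Lambda F=\PP\big(G_\perp,(\cA G)_\pa\big),\qquad\text{and}\qquad T=D\Lambda,\quad\tT=\Lambda D .
\end{equation}
Let $\hA(x)$ be the matrix that sends $((A\xi)_\perp,\xi_\pa)$ to $(\xi_\perp,(A\xi)_\pa)$. It is bounded. It is also strictly accretive, because the inner product of these two vectors has real part $\re\langle A\xi,\xi\rangle$.

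\begin{theorem}\label{t:calc}
The operator $\Lambda$ is admissible and has $(\mathrm H_p)$ for all $p\in I$.
\end{theorem}

\begin{proof}
Since $(G_\perp,(AG)_\pa)=\hA(F-(B_{1\perp}\cI F,0))$, we have
\[
\Lambda=\PP\hA+\cI^*\Gamma+\PP\beta\cI,\qquad\text{where}\quad\Gamma F=B_2\cdot G,\quad\beta=(0,B_{1\pa})-\hA(B_{1\perp},0).
\]
Here $\|\Gamma\|_{\cH^q\to L^{q_*}}+\|\beta\|_n\lesssim\rho$. So $\Lambda$ and $\Lambda_1=\PP\hA+\cI^*\Gamma$ are admissible for small $\rho$. By Propositions \ref{p:extrap} and \ref{p:compare}, $\Lambda_1$ has $(\mathrm H_p)$ for all $p\in I$. By \eqref{dual}, so does $\Lambda_1^*$. Finally $\Lambda^*F=\Lambda_1^*F+\cI^*(\bar\beta\cdot F)$, so Proposition \ref{p:compare} and \eqref{dual} apply once more.
\end{proof}

Let $E^\pm$ and $\tE^\pm=\Lambda E^\pm\Lambda^{-1}$ be the projections obtained by applying $\mathbf 1_{\{\pm\re z>0\}}$ to $T$ and $\tT$. Put $[z]=\pm z$ for $\pm\re z>0$. By Theorem \ref{t:calc}, $e^{-t[T]}$ is a bounded analytic $C_0$-semigroup on $\cH^p$, and it tends strongly to $0$ as $t\to\infty$. On $E^+\cH^p$ we write it as $e^{-tT}$. The same applies to $\tT$.

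\begin{lemma}\label{l:sys}
Let $p\in I$, and let $J$ be an open interval. The formulas
\[
F=\nabla_{\!\cA}u:=\big((A\nabla u+B_1u)_\perp,\nabla_xu\big),\qquad u=\cI F
\]
give a bijection between the following two sets:
\begin{enumerate}
\item the distributional solutions of $\cL u=0$ in $\rn\times J$ with $u(t)\in Y^{1,p}$ for a.e.\ $t$ and $\nabla u\in L^1_{\rm loc}(J;L^p)$;
\item the distributional solutions $F\in L^1_{\rm loc}(J;\cH^p)$ of $F'+D\Lambda F=0$.
\end{enumerate}
Moreover, $\|F(t)\|_p\approx\|\nabla u(t)\|_p$ and $\partial_tu=(\Lambda F)_\perp$.
\end{lemma}

\begin{proof}
With $G$ as in \eqref{Lambda}, the equation for $F$ reads
\[
\partial_t(\cA G)_\perp+\dv_x(\cA G)_\pa=0,\qquad\partial_tG_\pa=\nabla_xG_\perp .
\]
Both identities hold if $G=\nabla u$ and $\cL u=0$. Conversely, assume them and put $u=\cI F$. By the second one, $u(t)-u(s)-\int_s^tG_\perp$ is constant in $x$ for a.e.\ $s,t$. It lies in $L^{p^*}+L^p$, so it vanishes. Hence $G=\nabla u$, and the first identity is $\cL u=0$.
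\end{proof}

If $J=\{\pm t>0\}$ and $F$ has a limit $F(0\pm)$ in $L^p$, then integration by parts gives
\begin{equation}\label{green}
\fa_\pm(u,\varphi)=\mp\langle F_\perp(0\pm),\varphi(0)\rangle,\qquad\varphi\in C_c^\infty(\ree).
\end{equation}
For $h\in E^+\cH^p$, $k\in\tE^+\cH^p$ and $t>0$, define
\[
u_h(t)=\cI e^{-tT}h,\qquad v_k(t)=(e^{-t\tT}k)_\perp .
\]
As $t\to0$, we have $u_h(t)\to\cI h$ strongly in $Y^{1,p}$ and $v_k(t)\to k_\perp$ strongly in $L^p$. Lemma \ref{l:sys} applies to $u_h$. Since $\Lambda$ and $D$ intertwine $T$ and $\tT$,
\begin{equation}\label{uv}
\partial_tu_h=v_{\Lambda h},\qquad\text{and}\qquad v_k=u_{-Dk}\ \text{ if }k\in W^{1,p}.
\end{equation}

\begin{proposition}\label{p:layer}
For $f,g\in C_c^\infty(\rn)$ we have $\cS g=-u_{E^+(g,0)}$ and $\cD f=-v_{\tE^+(f,0)}$ in $\reu$.
\end{proposition}

\begin{proof}
Let $h=(g,\nabla_xf)$. Put $F(t)=\pm e^{-|t|[T]}E^\pm h$ for $\pm t>0$, and $U=\cI F$. Then $F'+TF=0$ for $t\neq0$, and $F(0+)-F(0-)=h$. Since $n\ge3$, the field $h=D(-f,\nabla_x\Delta_x^{-1}g)$ is in the range of $T$ on $\cH^2$. Hence $\|F(t)\|_2\le C_h\min(1,|t|^{-1})$.

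Take $\Phi$ as in Definition \ref{d:layer}. The function $W=U-\Phi\mathbf 1_{\{t>0\}}$ has no jump at $t=0$, has gradient in $L^2(\ree)$, and has slices in $Y^{1,2}$. So $W\in Y^{1,2}(\ree)$. By \eqref{green},
\[
\fa(W,\varphi)=-\langle g,\varphi(0)\rangle-\fa_+(\Phi,\varphi).
\]
Thus $W=-\cS g-w_\Phi$, which says that $u_{E^+h}=-\cS g-\cD f$ in $\reu$. It remains to use \eqref{uv} and $E^+(0,\nabla_xf)=-D\tE^+(f,0)$.
\end{proof}

\section{Non-tangential Maximal Function Estimates}\label{s:NT}

We begin with the simpler maximal function
\[
Nv(x)=\sup_{t>0}\fint_{B(x,t)}|v(y,t)|\,dy .
\]

\begin{lemma}\label{l:radial}
For $p\in I$ and $k\in\tE^+\cH^p$ we have $\|Nv_k\|_p\lesssim\|k\|_p$.
\end{lemma}

\begin{proof}
By density and Fatou's lemma we may assume that $k\in L^2$ as well. Write
\[
e^{-t\tT}k=\psi(t\tT)k+(1+it\tT)^{-1}k,\qquad\psi(z)=e^{-z}-(1+iz)^{-1}\quad(\re z>0).
\]
Since $k=\tE^+k$, functions of $\tT$ need only be specified for $\re z>0$.

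\emph{The first term.} Fix $\nu'\in(\nu,\pi/2)$. The function $y\mapsto\psi(e^y)$ is holomorphic and decays exponentially on the strip $|\im y|\le\nu'$. So Fourier inversion gives $\psi(z)=\int_\R m(\xi)z^{i\xi}\,d\xi$ for $|\arg z|<\nu$, with $|m(\xi)|\lesssim e^{-\nu'|\xi|}$. Since $|t^{i\xi}|=1$, for every $t>0$ we have
\[
|\psi(t\tT)k|\le\Theta:=\int_\R|m(\xi)|\,|\tT^{i\xi}k|\,d\xi\qquad\text{a.e.}
\]
Theorem \ref{t:calc} gives $\|\tT^{i\xi}k\|_p\lesssim e^{\nu|\xi|}\|k\|_p$. Hence $\|\Theta\|_p\lesssim\|k\|_p$.

\emph{The second term.} Fix $t$, and let $w=(1+it\tT)^{-1}k\in W^{1,2}$. Define $G$ by $((\cA G)_\perp,G_\pa)=Dw$. By \eqref{Lambda}, the equation $w+it\Lambda Dw=k$ implies
\[
w_\perp+itG_\perp=k_\perp,\qquad(\cA G)_\perp+it\dv_x(\cA G)_\pa=\dv_xk_\pa .
\]
Put $U(y,s)=-ite^{-is/t}w_\perp(y)$ on $\ree$. The first identity and $G_\pa=-\nabla_xw_\perp$ give $\nabla U=e^{-is/t}(itG-(k_\perp,0))$. The second then gives
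\[
\cL U=\dv(e^{-is/t}H),\qquad H=\cA(k_\perp,0)-(0,k_\pa).
\]
Note that $H$ does not depend on $t$, and that $\|H\|_p\lesssim\|k\|_p$.

Fix $x\in\rn$ and $r\in I$ with $r<p$. Let $\alpha(\ell)$ be the average of $|w_\perp|$ over the ball in $\ree$ with center $(x,0)$ and radius $\ell$. Since $|\partial_sU|=|w_\perp|=|U|/t$, Lemma \ref{l:int} gives, for some $C\ge1$,
\[
\alpha(\ell)\le\frac{Ct}\ell\,\alpha(2\ell)+C\cM_rH(x).
\]
The supremum of $\alpha(\ell)$ over $\ell\ge2Ct$ is finite, because $w\in L^2$. It is therefore at most $2C\cM_rH(x)$. In particular, $\fint_{B(x,t)}|w_\perp|\lesssim\cM_rH(x)$.

Altogether $Nv_k\lesssim\cM\Theta+\cM_rH$, and the maximal theorem finishes the proof.
\end{proof}

\begin{theorem}\label{t:max}
Let $p\in I$, $h\in E^+\cH^p$ and $k\in\tE^+\cH^p$. Then $u_h$ and $v_k$ are solutions in $\reu$, and
\[
\|\NT(\nabla u_h)\|_p\lesssim\|h\|_p,\qquad\|\NT v_k\|_p\lesssim\|k\|_p .
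\]
Moreover, $u_h\to\cI h$ and $v_k\to k_\perp$ non-tangentially.
\end{theorem}

\begin{proof}
Let $|y-x|<t$. Let $Q$ have center $(y,t)$ and radius $t/4$, and put $\Omega=B(x,2t)\times(0,2t)$. Then $\cC_{y,t}\subset Q$ and $2Q\subset\Omega$. For any $v$ and $0<s<2t$, Fubini's theorem gives $\int_{B(x,2t)}|v(s)|\le\int_{B(x,4t)}Nv$. Hence
\begin{equation}\label{box}
\fint_\Omega|v|\lesssim\cM(Nv)(x).
\end{equation}
Let $f=\cI h$, viewed as a function independent of $t$, and let $c=\fint_{B(x,2t)}f$. By \eqref{uv}, \eqref{box} and Poincar\'e's inequality,
\begin{equation}\label{osc}
\fint_\Omega|u_h-f|\lesssim t\,\cM(Nv_{\Lambda h})(x),\qquad\fint_\Omega|f-c|\lesssim t\,\cM(\nabla_xf)(x).
\end{equation}

Suppose first that $h\in L^2$ as well, so that $u_h\in W^{1,2}_{\rm loc}$. Since $\cL(u_h-c)=\dv(cB_1)$, Lemma \ref{l:int} and \eqref{osc} give
\[
\NT(\nabla u_h)\lesssim\cM(Nv_{\Lambda h})+\cM(\nabla_xf)+\cM f\cdot\cM_2B_1 .
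\]
As $n>2$, the last term has $L^p$ norm $\lesssim\|f\|_{p^*}\|B_1\|_n$. Together with Lemma \ref{l:radial}, this proves the first estimate. The estimate shows that $L^p$ convergence of $h$ implies $W^{1,2}_{\rm loc}$ convergence of $u_h$. So, by density, $u_h$ is a solution and satisfies the estimate for every $h$.

By \eqref{uv}, each translate $v_k(\cdot+s)$ with $s>0$ is of the form $u_h$. Thus $v_k$ is a solution. Lemma \ref{l:int} and \eqref{box} give $\NT v_k\lesssim\cM(Nv_k)$, and the second estimate follows.

The first inequality in \eqref{osc} gives the non-tangential convergence of $u_h$ at every Lebesgue point of $f$ where $\cM(Nv_{\Lambda h})$ is finite. By \eqref{uv}, this also covers $v_k$ for $k$ in the dense subspace $W^{1,p}\cap\tE^+\cH^p$. The maximal estimate extends the convergence to all $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:NT}]
Combine Proposition \ref{p:layer} with Theorems \ref{t:calc} and \ref{t:max}, choosing $\varepsilon_1$ so that $[2-\varepsilon_1,2+\varepsilon_1]\subset I$. The formulas of Proposition \ref{p:layer} give the continuous extensions of $\cS$ and $\cD$ to $L^p$.
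\end{proof}

\section{Existence}\label{s:exist}

By Proposition \ref{p:layer} and \eqref{green}, the Neumann datum of $\cS g$ is $E^+_{\perp\perp}g$, and the gradient of its trace is $-E^+_{\pa\perp}g$. The trace of $\cD f$ is $-\tE^+_{\perp\perp}f$. We shall invert these three operators, together with a fourth that is needed for uniqueness:
\begin{equation}\label{four}
E^+_{\perp\perp},\qquad E^+_{\pa\perp},\qquad\tE^+_{\perp\perp},\qquad\tE^+_{\perp\pa}.
\end{equation}
Each acts between the appropriate summands of $\cH^p=L^p\oplus\nabla_xY^{1,p}$.

\begin{lemma}\label{l:lip}
Let $A_0$ satisfy \eqref{ell}. As operators on $\cH^2$, the projections $E^\pm$ and $\tE^\pm$ are Lipschitz functions of $(A,B_1,B_2)\in L^\infty\times L^n\times L^n$ on a ball about $(A_0,0,0)$. The radius and the Lipschitz constant depend only on $n$ and $\lambda$.
\end{lemma}

\begin{proof}
On a small ball, Theorem \ref{t:calc} holds uniformly, with $\lambda/2$ in place of $\lambda$. There $\Lambda$ depends holomorphically on the coefficients. Hence so do the resolvents, and so do $\psi(T)$ and $\psi(\tT)$ for $\psi\in\Psi$. By Cauchy's estimates, the latter are Lipschitz on half that ball, with constant $\lesssim\|\psi\|_\infty$. Let $\psi\to\mathbf 1_{\{\pm\re z>0\}}$ boundedly.
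\end{proof}

The structure of $A_0$ enters only through the next statement. It belongs to the known $L^2$ theory \cite{AAM10a,Ros13}, and we include the proof for completeness.

\begin{proposition}\label{p:base}
Let $\cL=-\dv A\nabla$, where $A$ is Hermitian, of block form, or constant. Then the operators \eqref{four} are invertible for $p=2$, with bounds depending only on $n$ and $\lambda$.
\end{proposition}

\begin{proof}
Let $\sigma F=(-F_\perp,F_\pa)$, so that $\sigma D=-D\sigma$. The identity $\langle A\xi,\zeta\rangle=\langle\xi,A^*\zeta\rangle$ says that $(\sigma\hA)^*=\sigma\widehat{A^*}$. Indicating the matrix by a subscript, we get $\tT_A^*=-\sigma T_{A^*}\sigma$, and hence $(\tE^+_A)^*=\sigma E^-_{A^*}\sigma$. The three classes are closed under adjoints. So it suffices to invert $E^\pm_{\perp\perp}$ and $E^\pm_{\pa\perp}$.

If $A$ has block form, then $\sigma T\sigma=-T$. The involution $E^+-E^-$ therefore anticommutes with $\sigma$. So its diagonal entries vanish, and its other two entries are inverse to each other. Since $E^++E^-=1$, this settles the block case.

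In the other two cases we claim the Rellich estimate
\begin{equation}\label{rellich}
\|h_\perp\|_2\approx\|h\|_2\approx\|h_\pa\|_2,\qquad h\in E^\pm\cH^2 .
\end{equation}
Let $F(t)=e^{-t[T]}h$. Then $F'=\mp D\hA F$, and $F(t)\to0$ as $t\to\infty$.

If $A$ is Hermitian, then $\sigma\hA$ is self-adjoint. Since $D\sigma$ is skew-adjoint,
\[
\tfrac d{dt}\langle\sigma\hA F,F\rangle=\mp2\re\langle\sigma\hA F,D\hA F\rangle=0 .
\]
Thus $\langle\sigma\hA h,h\rangle=0$. This means that $\langle(\hA h)_\perp,h_\perp\rangle=\langle(\hA h)_\pa,h_\pa\rangle=\frac12\langle\hA h,h\rangle$, and \eqref{rellich} follows from accretivity.

If $A$ is constant, put $\mathcal R=D(-\Delta_x)^{-1/2}$ and $Z=(-\Delta_x)^{1/4}F$. Then
\[
\mp\tfrac d{dt}\langle\mathcal RF,F\rangle=2\re\langle\hA Z,Z\rangle\gtrsim\|Z\|_2^2\gtrsim\big|\tfrac d{dt}\|F\|_2^2\big| .
\]
Integration gives $\|h\|_2^2\lesssim|\langle\mathcal Rh,h\rangle|\le2\|h_\perp\|_2\|h_\pa\|_2$, which is \eqref{rellich}.

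Now let $h^\pm=E^\pm(g,0)$. Since $h^++h^-=(g,0)$, \eqref{rellich} shows that the four components $h^\pm_\perp,h^\pm_\pa$ have comparable norms, all $\gtrsim\|g\|_2$. So $E^\pm_{\perp\perp}$ and $E^\pm_{\pa\perp}$ are bounded below. This holds uniformly on the segment joining $A$ to the identity matrix, which has block form. Lemma \ref{l:lip} and the method of continuity finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}: existence]
If $\rho_0$ is small, Proposition \ref{p:base} and Lemma \ref{l:lip} show that the operators \eqref{four} for $\cL$ are invertible when $p=2$. They are bounded for $p\in I$ by Theorem \ref{t:calc}. By Lemma \ref{l:sne} they are invertible for $|p-2|<\varepsilon_0$. Here $\rho_0$, $\varepsilon_0$ and all bounds depend only on $n$ and $\lambda$. By Theorem \ref{t:max}, the functions
\[
-\cD\big((\tE^+_{\perp\perp})^{-1}f\big),\qquad\cS\big((E^+_{\perp\perp})^{-1}g\big),\qquad-\cS\big((E^+_{\pa\perp})^{-1}\nabla_xf\big)
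\]
solve $\Di_p$, $\Ne_p$ and $\Reg_p$, with the stated estimates. Since the semigroups are bounded, the first lies in $\UD$, and the other two lie in $\UN$ and have $\sup_t\|u(t)\|_{p^*}<\infty$. In particular, the normalization in $\Ne_p$ holds.
\end{proof}

\section{Uniqueness}\label{s:unique}

Throughout this section $p\in I$. We first check that non-tangential control places a solution in the classes of the introduction.

\begin{lemma}\label{l:class}
Let $u$ be a solution in $\reu$.
\begin{enumerate}
\item If $\NT u\in L^p$, then $u\in\UD$.
\item If $\NT(\nabla u)\in L^p$, there is a constant $c(u)$ with $\sup_t\|\widetilde u(\cdot,t)-c(u)\|_{p^*}<\infty$. If $c(u)=0$, then $u\in\UN$. This is the case when $u$ solves $\Ne_p$ or $\Reg_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ have center $(y,t)$ and radius $t/16$, so that $2Q\subset\cC_{y,t}$. Lemma \ref{l:int} gives $\fint_Q|u|^p\lesssim\NT u(y)^p$. Integration in $y$ proves (1).

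For (2), note that $|\nabla\widetilde u(y,t)|\lesssim\NT(\nabla u)(y)$. The bound on $\nabla_y\widetilde u$ provides a constant for each $t$. The bound on $\partial_t\widetilde u$ gives $\widetilde u(\cdot,t)-\widetilde u(\cdot,t')\in L^p$, so the constant does not depend on $t$. For $\Ne_p$ it vanishes by the normalization. For $\Reg_p$ it vanishes because letting $t'\to0$ gives $\widetilde u(\cdot,t)-f\in L^p$.

Suppose that $c(u)=0$. Lemma \ref{l:int} for $u-\widetilde u(y,t)$ and Poincar\'e's inequality give
\[
\Big(\fint_Q|\nabla u|^p\Big)^{1/p}\lesssim\NT(\nabla u)(y)+|\widetilde u(y,t)|\,\cM_pB_1(y).
\]
The right side is bounded in $L^p(dy)$, uniformly in $t$. This is the gradient bound in $\UN$. It follows that $u(s)-c_s\in Y^{1,p}$ for a.e.\ $s$ and some constants $c_s$. These constants coincide, because $u(s)-u(s')\in L^p$. Averaging shows that they equal $c(u)=0$.
\end{proof}

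The next lemma is the $L^p$ form of an argument from \cite{AA11}.

\begin{lemma}\label{l:ode}
Let $F\in L^1_{\rm loc}((0,\infty);\cH^p)$ solve $F'+D\Lambda F=0$ in distributions, and suppose that $\liminf_{t\to\infty}\int_t^{t+1}\|F\|_p<\infty$. Then, after a change on a null set,
\[
F(s)\in E^+\cH^p\qquad\text{and}\qquad F(s+t)=e^{-tT}F(s)\qquad\text{for all }s,t>0 .
\]
\end{lemma}

\begin{proof}
Let $F_\epsilon(t)=\int F(t+s)\eta_\epsilon(s)\,ds$, where $\eta_\epsilon$ is a smooth approximate identity supported in $(0,\epsilon)\subset(0,1)$. Then $F_\epsilon$ is smooth with values in the domain of $T$, and $F_\epsilon'=-TF_\epsilon$. It is also bounded along a sequence $s_j\to\infty$. Differentiation in $s$ shows that
\[
E^\pm F_\epsilon(t)=e^{-|t-s|[T]}E^\pm F_\epsilon(s)\qquad\text{when }\pm(t-s)>0 .
\]
Hence $\|TE^-F_\epsilon(t)\|_p\lesssim(s_j-t)^{-1}\|F_\epsilon(s_j)\|_p\to0$. Since $T$ is injective, $E^-F_\epsilon=0$. So the conclusion holds for $F_\epsilon$. Letting $\epsilon\to0$, it holds for $F$ whenever $s$ and $s+t$ are Lebesgue points. Thus $F$ has a continuous representative, for which it holds everywhere.
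\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}: uniqueness]
By Lemma \ref{l:class}, it suffices to show that an element of $\UN$ or $\UD$ with zero datum vanishes. Recall that the operators \eqref{four} are invertible.

\emph{The regularity and Neumann problems.} Let $u\in\UN$. Lemmas \ref{l:sys} and \ref{l:ode} apply to $F=\nabla_{\!\cA}u$. Choose $s_j\to0$ so that $F(s_j)$ is bounded and converges weakly to some $h\in E^+\cH^p$. Then $F(t)=e^{-tT}h$, so $u=u_h$.

If the trace of $u$ vanishes, then $h=(h_\perp,0)$. Since $E^+h=h$, we get $E^+_{\pa\perp}h_\perp=0$, and so $h=0$. This also shows that $h\mapsto h_\pa$ is injective on $E^+\cH^p$. As $E^+_{\pa\perp}$ is onto, every $h\in E^+\cH^p$ therefore has the form $E^+(g,0)$. If the Neumann datum of $u$ vanishes, then $E^+_{\perp\perp}g=h_\perp=0$ by \eqref{green}, and again $h=0$.

\emph{The Dirichlet problem.} The map $k\mapsto k_\perp$ from $\tE^+\cH^p$ to $L^p$ is onto, because $\tE^+_{\perp\perp}$ is. It is injective, because $k=(0,k_\pa)=\tE^+k$ forces $\tE^+_{\perp\pa}k_\pa=0$. Hence $P_t:k_\perp\mapsto v_k(t)$ is a well-defined bounded operator on $L^p$.

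Let $u\in\UD$, with $u(s)\to0$ weakly in $L^p$ as $s\to0$. By Lemma \ref{l:int}, $\fint_t^{2t}\|\nabla u\|_p^p=O(t^{-p})$. So Lemmas \ref{l:sys} and \ref{l:ode} apply to $F=\nabla_{\!\cA}u$. In particular, $u(t)\to0$ in $L^{p^*}$ as $t\to\infty$. For $0<s<R$ put
\begin{equation}\label{k}
k=\int_s^R\Lambda F(r)\,dr\in\tE^+\cH^p .
\end{equation}
Since $(\Lambda F)_\perp=\partial_tu$, we have $k_\perp=u(R)-u(s)$ and
\[
u(R+t)-u(s+t)=v_k(t)=P_t\big(u(R)-u(s)\big).
\]
Let $s\to0$. Then let $R\to\infty$ along a sequence on which $u(R)$ is bounded in $L^p$, and hence weakly null. We obtain $u(t)=0$.
\end{proof}

\begin{remark}\label{r:norm}
We discuss the normalization in $\Ne_p$. Let $u$ be a solution with $\NT(\nabla u)\in L^p$.

If $\cL1=0$, then $u-c(u)\in\UN$. So when constants solve the homogeneous Neumann problem, omitting the normalization gives uniqueness modulo constants.

If $\cL1\ne0$ and $p\le2$, then $c(u)=0$ automatically. Indeed, the $L^2$ average of $\nabla u$ over $\cC_{y,t}$ is at most $\min(\NT(\nabla u)(y),C_ut^{-n/p})$. By H\"older's inequality and dominated convergence, $\fint_t^{2t}\|\nabla u\|_p^p\to0$ as $t\to\infty$. So a sequence of vertical translates of $u-c(u)$ tends to $0$ in $L^p((0,1);Y^{1,p})$. Passing to the limit in the equation gives $c(u)\cL1=0$.

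For $p>2$ the normalization cannot in general be omitted. Take $\cL=-\Delta+V$ with a small nonzero $V\in C_c^\infty(\rn)$, and let $w\in Y^{1,2}$ solve $(-\Delta_x+V)w=-V$. Then $u(x,t)=1+w(x)$ is a nonconstant solution with zero Neumann datum. Since $\nabla w\in L^2\cap L^\infty$, we have $\NT(\nabla u)\lesssim\cM_2(\nabla w)\in L^p$ for every $p>2$.
\end{remark}

\begin{remark}\label{r:square}
For $p=2$, the condition $\NT u\in L^2$ in the Dirichlet problem may be replaced by $\iint t|\nabla u|^2<\infty$. Indeed, by McIntosh's theorem \cite{McI86}, the bounded calculus gives
\[
\|k\|_2^2\approx\int_0^\infty\|\partial_te^{-t\tT}k\|_2^2\,t\,dt\approx\iint_{\reu}t|\nabla v_k|^2,\qquad k\in\tE^+\cH^2 .
\]
So our solution has this property. Conversely, let $u$ be a solution with $\iint t|\nabla u|^2<\infty$ that has a limit in $L^2$ as $t\to0$. Lemma \ref{l:ode} applies to $F=\nabla_{\!\cA}u$. For $k$ as in \eqref{k} we have $\partial_te^{-t\tT}k=\Lambda(F(R+t)-F(s+t))$. Hence $\|u(R)-u(s)\|_2^2\lesssim\iint t|\nabla u|^2$, and $u\in\mathcal U^2_D$.
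\end{remark}

\begin{thebibliography}{BHLMP23}

\bibitem[Aji07]{Aji07} S. Ajiev, \emph{Extrapolation of the functional calculus of generalized Dirac operators and related embedding and Littlewood--Paley-type theorems. I}, J. Aust. Math. Soc. \textbf{83} (2007), 297--326.

\bibitem[AAAHK11]{AAAHK11} M. A. Alfonseca, P. Auscher, A. Axelsson, S. Hofmann and S. Kim, \emph{Analyticity of layer potentials and $L^2$ solvability of boundary value problems for divergence form elliptic equations with complex $L^\infty$ coefficients}, Adv. Math. \textbf{226} (2011), 4533--4606.

\bibitem[AA11]{AA11} P. Auscher and A. Axelsson, \emph{Weighted maximal regularity estimates and solvability of non-smooth elliptic systems I}, Invent. Math. \textbf{184} (2011), 47--115.

\bibitem[AAH08]{AAH08} P. Auscher, A. Axelsson and S. Hofmann, \emph{Functional calculus of Dirac operators and complex perturbations of Neumann and Dirichlet problems}, J. Funct. Anal. \textbf{255} (2008), 374--448.

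\bibitem[AAM10a]{AAM10a} P. Auscher, A. Axelsson and A. McIntosh, \emph{Solvability of elliptic systems with square integrable boundary data}, Ark. Mat. \textbf{48} (2010), 253--287.

\bibitem[AAM10b]{AAM10b} P. Auscher, A. Axelsson and A. McIntosh, \emph{On a quadratic estimate related to the Kato conjecture and boundary value problems}, Contemp. Math. \textbf{505} (2010), 105--129.

\bibitem[AE20]{AE20} P. Auscher and M. Egert, \emph{On uniqueness results for Dirichlet problems of elliptic systems without De Giorgi--Nash--Moser regularity}, Anal. PDE \textbf{13} (2020); arXiv:1703.09429.

\bibitem[AM07]{AM07} P. Auscher and J. M. Martell, \emph{Weighted norm inequalities, off-diagonal estimates and elliptic operators. Part I: General operator theory and weights}, Adv. Math. \textbf{212} (2007), 225--276.

\bibitem[AMo19]{AMo19} P. Auscher and M. Mourgoglou, \emph{Representation and uniqueness for boundary value elliptic problems via first order systems}, Rev. Mat. Iberoam. \textbf{35} (2019), 241--315.

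\bibitem[AS13]{AS13} P. Auscher and S. Stahlhut, \emph{Remarks on functional calculus for perturbed first order Dirac operators}, arXiv:1303.5047.

\bibitem[AS14]{AS14} P. Auscher and S. Stahlhut, \emph{A priori estimates for boundary value elliptic problems via first order systems}, arXiv:1403.5367.

\bibitem[AKM06]{AKM06} A. Axelsson, S. Keith and A. McIntosh, \emph{Quadratic estimates and functional calculi of perturbed Dirac operators}, Invent. Math. \textbf{163} (2006), 455--497.

\bibitem[BHLMP22]{BHLMP22} S. Bortz, S. Hofmann, J. L. Luna Garc\'ia, S. Mayboroda and B. Poggi, \emph{Critical perturbations for second-order elliptic operators, I: Square function bounds for layer potentials}, Anal. PDE \textbf{15} (2022), 1215--1286.

\bibitem[BHLMP23]{BHLMP23} S. Bortz, S. Hofmann, J. L. Luna Garc\'ia, S. Mayboroda and B. Poggi, \emph{Critical perturbations for second order elliptic operators. Part II: Non-tangential maximal function estimates}, arXiv:2302.02746.

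\bibitem[Cow83]{Cow83} M. Cowling, \emph{Harmonic analysis on semigroups}, Ann. of Math. \textbf{117} (1983), 267--283.

\bibitem[CDMY96]{CDMY96} M. Cowling, I. Doust, A. McIntosh and A. Yagi, \emph{Banach space operators with a bounded $H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A \textbf{60} (1996), 51--89.

\bibitem[GHN16]{GHN16} F. Gesztesy, S. Hofmann and R. Nichols, \emph{On stability of square root domains for non-self-adjoint operators under additive perturbations}, Mathematika \textbf{62} (2016), 111--182.

\bibitem[Gig86]{Gig86} Y. Giga, \emph{Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier--Stokes system}, J. Differential Equations \textbf{62} (1986), 186--212.

\bibitem[HM10]{HM10} T. Hyt\"onen and A. McIntosh, \emph{Stability in $p$ of the $H^\infty$-calculus of first-order systems in $L^p$}, arXiv:1003.5456.

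\bibitem[KP93]{KP93} C. Kenig and J. Pipher, \emph{The Neumann problem for elliptic equations with non-smooth coefficients}, Invent. Math. \textbf{113} (1993), 447--509.

\bibitem[McI86]{McI86} A. McIntosh, \emph{Operators which have an $H_\infty$ functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{14} (1986), 210--231.

\bibitem[Mey63]{Mey63} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 189--206.

\bibitem[MT20]{MT20} A. J. Morris and A. J. Turner, \emph{Solvability for non-smooth Schr\"odinger equations with singular potentials and square integrable data}, arXiv:2001.11901.

\bibitem[Ros13]{Ros13} A. Ros\'en, \emph{Layer potentials beyond singular integral operators}, Publ. Mat. \textbf{57} (2013), 429--454.

\bibitem[Sne74]{Sne74} I. Ja. \v{S}ne\u{\i}berg, \emph{Spectral properties of linear operators in interpolation families of Banach spaces}, Mat. Issled. \textbf{9} (1974), 214--229.

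\bibitem[Ver84]{Ver84} G. Verchota, \emph{Layer potentials and regularity for the Dirichlet problem for Laplace's equation in Lipschitz domains}, J. Funct. Anal. \textbf{59} (1984), 572--611.

\bibitem[Wei81]{Wei81} F. B. Weissler, \emph{Existence and non-existence of global solutions for a semilinear heat equation}, Israel J. Math. \textbf{38} (1981), 29--40.

\end{thebibliography}

\end{document}
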